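\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kmix}{K_{\mathrm{mix}}}

\begin{document}

\title[Hermitian surfaces with positive Strominger-Bismut sectional curvature]{A divergence identity for Hermitian surfaces with positive Strominger-Bismut sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yau and Zheng recently proved that $\CP^2$ is the only compact complex surface carrying a Hermitian metric of positive Strominger-Bismut sectional curvature. We give a short proof. The structure equations of the Strominger-Bismut connection, written in an eigenframe of a closed anti-self-dual form, yield an exact divergence identity, and integrating it shows that the form is zero. No Weitzenb\"ock formula, curvature decomposition, Kato inequality or Sobolev estimate is needed.
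\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Positive curvature is very restrictive in K\"ahler geometry. By the solutions of the Frankel conjecture due to Mori \cite{Mori} and Siu-Yau \cite{SiuYau}, positive bisectional curvature, and hence positive sectional curvature, singles out $\CP^n$ among compact K\"ahler manifolds. For Hermitian metrics the positivity of the Riemannian sectional curvature no longer does so, as Wallach's metrics on the flag threefold show \cite{Wallach}. The Strominger-Bismut connection \cite{Strominger, Bismut} has sectional curvature at most the Riemannian one, and Yau and Zheng proposed that it gives the right hypothesis (see \cite[Conjecture 1]{WYZ}).

\begin{conjecture}[Yau-Zheng]
If a compact complex manifold of dimension $n$ admits a Hermitian metric whose Strominger-Bismut sectional curvature is positive, then it is biholomorphic to $\CP^n$.
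\end{conjecture}

Wang, Yau and Zheng \cite{WYZ} settled the case $n=2$. The purpose of this article is to give a simpler proof of their theorem. All manifolds are assumed connected.

\begin{theorem}[Wang-Yau-Zheng]\label{thm:main}
Let $(M^2,g)$ be a compact Hermitian surface. If the Strominger-Bismut sectional curvature of $g$ is positive, then $M$ is biholomorphic to $\CP^2$.
\end{theorem}

As in \cite{WYZ}, the substance lies in a vanishing theorem.

\begin{theorem}\label{thm:vanishing}
Under the hypothesis of Theorem \ref{thm:main}, the only closed anti-self-dual two-form on $M$ is zero. Hence $b_2^-(M)=0$ by the Hodge theorem.
\end{theorem}

Let us deduce Theorem \ref{thm:main} from it. The Riemannian sectional curvature of $g$ is positive by Lemma \ref{lem:comparison} below, so $b_1=0$ by Bochner's theorem \cite{Bochner}. Also, all plurigenera of a compact Hermitian manifold vanish if its Riemannian scalar curvature is nonnegative and somewhere positive \cite[Theorem 1.1]{Yang}, so $P_2(M)=0$. The rest is classical surface theory. Since $b_1=b_2^-=0$, the signature formula gives $c_1^2=2\chi+3\tau=4+5b_2>0$, and a compact complex surface with $c_1^2>0$ is projective \cite[Chapter IV]{BHPV}. A projective surface with $b_1=P_2=0$ is rational by Castelnuovo's criterion, and so is obtained from $\CP^2$ or from a Hirzebruch surface by a possibly empty sequence of blow-ups \cite[Chapter V]{Beauville}. Hirzebruch surfaces have $b_2^-=1$, and each blow-up raises $b_2^-$ by one. Thus $M\cong\CP^2$.

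The proof of Theorem \ref{thm:vanishing} in \cite{WYZ} starts from the Riemannian Weitzenb\"ock formula. It converts the curvature term by Ferreira's decomposition, applies Seaman's refined Kato inequality, and passes to a weak $W^{1,2}$ limit of regularized powers of the norm of the form, with exponent slightly above $1/2$. We work with the Strominger-Bismut connection from the start. Where a closed anti-self-dual form $\alpha$ is nonzero, it splits the tangent bundle into two complex lines. Differentiating a single three-form attached to this splitting gives
\[
 \Div(du-u\theta)=u\,\bigl(2\Kmix+4|p|^2\bigr),\qquad u=|\alpha|/\sqrt2 .
\]
Here $\theta$ is the Lee form, $\Kmix$ is a sum of four Strominger-Bismut sectional curvatures, and $p$ is the off-diagonal entry of the connection matrix. The torsion terms combine into the divergence and the square, so none is left to estimate. The divergence theorem on $\{u\ge t\}$ then finishes the proof.

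The reduction to anti-self-dual forms is taken from \cite{WYZ}, and the identity above is an exact form of the inequality that is integrated formally there, in \S4.1, at the exponent $1/2$. For K\"ahler metrics the vanishing goes back to Bishop and Goldberg \cite{BG}. Expressing the mixed curvature of two orthogonal distributions as a divergence plus quadratic terms is the idea of Walczak's formula \cite{Walczak}, which Rovenski \cite{Rovenski} extended to connections with torsion. Stern \cite{Stern} made a related Levi-Civita computation in the eigenframe of a harmonic two-form that is neither self-dual nor anti-self-dual.

\section{Preliminaries}

Let $(M^2,g)$ be a Hermitian surface with complex structure $J$, and extend $g=\langle\,,\rangle$ complex bilinearly. The Strominger-Bismut connection $\nabla$ is the connection with $\nabla g=0$ and $\nabla J=0$ whose torsion $T$ defines a three-form $H(X,Y,Z)=\langle T(X,Y),Z\rangle$. We put
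\[
 \theta=*H,\qquad R(X,Y,Z,W)=\langle \nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,\,W\rangle .
\]
For orthonormal $X,Y$, the sectional curvature of $\nabla$ is $K^b(X\wedge Y)=R(X,Y,Y,X)$. A superscript $r$ refers to the Levi-Civita connection. The divergence of a one-form $\xi$ is given by $d{*\xi}=(\Div\xi)\,dV$.

The first two lemmas are known, and we include their short proofs. The first is the comparison of Yau and Zheng (see \cite[Proposition 1]{WYZ}).

\begin{lemma}\label{lem:comparison}
For orthonormal $X,Y$ we have $K^r(X\wedge Y)=K^b(X\wedge Y)+\frac14|T(X,Y)|^2$.
\end{lemma}

\begin{proof}
A metric connection is determined by its torsion, so $\nabla_X=\nabla^r_X+\frac12T_X$, where $T_X=T(X,\cdot)$ is skew-adjoint. Therefore
\[
 R(X,Y)=R^r(X,Y)+\tfrac12\bigl((\nabla^r_XT)_Y-(\nabla^r_YT)_X\bigr)+\tfrac14[T_X,T_Y].
\]
Apply this to $Y$ and pair with $X$. The derivative terms drop out because $\nabla^r_XH$ and $\nabla^r_YH$ are alternating, and $\langle[T_X,T_Y]Y,X\rangle=\langle T_XY,T_YX\rangle=-|T(X,Y)|^2$.
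\end{proof}

\begin{lemma}\label{lem:d}
Let $E_1,\dots,E_4$ be a real orthonormal frame with dual coframe $\varepsilon^1,\dots,\varepsilon^4$. Every two-form $\xi$ satisfies
\[
 d\xi=\sum_k\varepsilon^k\wedge\nabla_{E_k}\xi+\theta\wedge*\xi .
\]
\end{lemma}

\begin{proof}
The operator $D=d-\sum_k\varepsilon^k\wedge\nabla_{E_k}$ is an antiderivation which kills functions, so it acts pointwise. By the definition of torsion, $D\varepsilon^k=H(E_k,\cdot,\cdot)$. At a given point choose an oriented frame with $H=h\,\varepsilon^{123}$, so that $\theta=h\,\varepsilon^4$. Then
\[
 D\varepsilon^{12}=0=\theta\wedge*\varepsilon^{12},\qquad
 D\varepsilon^{14}=h\,\varepsilon^{234}=\theta\wedge*\varepsilon^{14},
\]
and permuting $1,2,3$ cyclically gives the other four basis elements.
\end{proof}

For the K\"ahler form $\omega$, which is parallel and self-dual, the lemma reads $d\omega=\theta\wedge\omega$. So $\theta$ is the Lee form.

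Now let $e_j=(X_j-iJX_j)/\sqrt2$, $j=1,2$, be a unitary frame of $T^{1,0}M$, and set
\[
 \Kmix=\sum_{X\in\{X_1,JX_1\}}\ \sum_{Y\in\{X_2,JX_2\}}K^b(X\wedge Y).
\]

\begin{lemma}\label{lem:mixed}
We have $\Kmix=2\re R(e_2,\bar e_1,e_1,\bar e_2)$.
\end{lemma}

\begin{proof}
Since $X_j\otimes X_j+JX_j\otimes JX_j=e_j\otimes\bar e_j+\bar e_j\otimes e_j$, the sum of the four terms $R(Y,X,X,Y)$ equals
\[
 2\re\bigl(R(e_2,\bar e_1,e_1,\bar e_2)+R(e_2,e_1,\bar e_1,\bar e_2)\bigr).
\]
As $\nabla J=0$, the tensor $R$ vanishes when its last two arguments have the same type.
\end{proof}

\section{Strominger-Bismut curvature and closed anti-self-dual two-forms}

Let $\varphi_1,\varphi_2$ be the coframe dual to the local unitary frame $e_1,e_2$. For a complex one-form $\gamma$ write $\gamma_j=\gamma(e_j)$, $\gamma_{\bar j}=\gamma(\bar e_j)$ and $|\gamma|^2=\sum_j(|\gamma_j|^2+|\gamma_{\bar j}|^2)$. The anti-self-dual forms are the primitive $(1,1)$-forms. Over $\mathbb C$ they are spanned by
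\[
 \sigma=\varphi_1\wedge\bar\varphi_1-\varphi_2\wedge\bar\varphi_2,\qquad
 \psi=\varphi_1\wedge\bar\varphi_2
\]
and $\bar\psi$. Since $dV=-\varphi_1\wedge\bar\varphi_1\wedge\varphi_2\wedge\bar\varphi_2$, every two-form $F$ satisfies
\begin{equation}\label{eq:wedge}
 F\wedge\psi=F(e_2,\bar e_1)\,dV,\qquad
 F\wedge\sigma=\bigl(F(e_1,\bar e_1)-F(e_2,\bar e_2)\bigr)\,dV .
\end{equation}

The connection matrix is skew-Hermitian, so there are imaginary one-forms $a_1,a_2$ and a complex one-form $p$ with
\begin{align*}
 \nabla e_1&=a_1\otimes e_1+p\otimes e_2, & \nabla\varphi_1&=-a_1\otimes\varphi_1+\bar p\otimes\varphi_2,\\
 \nabla e_2&=-\bar p\otimes e_1+a_2\otimes e_2, & \nabla\varphi_2&=-p\otimes\varphi_1-a_2\otimes\varphi_2 .
\end{align*}
Put $a=a_1-a_2$. The off-diagonal entry of the curvature matrix is
\begin{equation}\label{eq:curvature}
 \Theta=R(\cdot,\cdot,e_1,\bar e_2)=dp-a\wedge p .
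\end{equation}
The product rule gives $\nabla\sigma=2p\otimes\psi-2\bar p\otimes\bar\psi$ and $\nabla\psi=-a\otimes\psi-\bar p\otimes\sigma$. Since $*\sigma=-\sigma$ and $*\psi=-\psi$, Lemma \ref{lem:d} turns these into
\begin{align}
 d\sigma&=2p\wedge\psi-2\bar p\wedge\bar\psi-\theta\wedge\sigma,\label{eq:dsigma}\\
 d\psi&=-a\wedge\psi-\bar p\wedge\sigma-\theta\wedge\psi.\label{eq:dpsi}
\end{align}

Let $\alpha$ be a real anti-self-dual two-form, and set $u=|\alpha|/\sqrt2$ and $U=\{u>0\}$. On $U$ the function $u$ is smooth, and $\alpha$ corresponds to a trace-free Hermitian endomorphism of $T^{1,0}M$ with the simple eigenvalues $\pm u$. So near each point of $U$ there is a smooth unitary frame in which
\[
 \alpha=iu\,\sigma .
\]
In such a frame $e_1$ and $e_2$ are determined up to phases, so $\Kmix$ and $|p|^2$ are well-defined functions on $U$.

\begin{proposition}\label{prop:identity}
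If $d\alpha=0$, then on $U$
\begin{equation}\label{eq:identity}
 \Div(du-u\theta)=u\,\bigl(2\Kmix+4|p|^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Consider the real one-form $\beta=du/u-\theta$. By \eqref{eq:dsigma}, the equation $d\alpha=0$ says
\[
 \beta\wedge\sigma+2p\wedge\psi-2\bar p\wedge\bar\psi=0 .
\]
Evaluating on $(e_1,e_2,\bar e_2)$ and on $(e_1,\bar e_1,\bar e_2)$, we get
\begin{equation}\label{eq:closed}
 \beta_1=-2p_2,\qquad \beta_{\bar2}=2p_{\bar1}.
\end{equation}
Hence, by \eqref{eq:wedge}, for every real one-form $\gamma$,
\begin{equation}\label{eq:pairing}
 \gamma\wedge p\wedge\psi=(\gamma_2\,p_{\bar1}-\gamma_{\bar1}\,p_2)\,dV
 =\tfrac12(\gamma_2\,\beta_{\bar2}+\gamma_{\bar1}\,\beta_1)\,dV .
\end{equation}
The real part of the last expression is $\frac14\langle\gamma,\beta\rangle\,dV$. This means that $\re(p\wedge\psi)=\frac14{*\beta}$, that is,
\begin{equation}\label{eq:star}
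 \re(u\,p\wedge\psi)=\tfrac14\,{*(du-u\theta)} .
\end{equation}

Now we differentiate the three-form $u\,p\wedge\psi$. By \eqref{eq:curvature} and \eqref{eq:dpsi},
\[
 d(u\,p\wedge\psi)=u\,\bigl(\Theta\wedge\psi+p\wedge\bar p\wedge\sigma+\beta\wedge p\wedge\psi\bigr).
\]
The first two terms are given by \eqref{eq:wedge}, and the third by \eqref{eq:pairing} and \eqref{eq:closed}:
\begin{align*}
 \Theta\wedge\psi&=R(e_2,\bar e_1,e_1,\bar e_2)\,dV,\\
 p\wedge\bar p\wedge\sigma&=\bigl(|p_1|^2-|p_{\bar1}|^2-|p_2|^2+|p_{\bar2}|^2\bigr)\,dV,\\
 \beta\wedge p\wedge\psi&=\bigl(2|p_{\bar1}|^2+2|p_2|^2\bigr)\,dV .
\end{align*}
Adding them gives
\[
 d(u\,p\wedge\psi)=u\,\bigl(R(e_2,\bar e_1,e_1,\bar e_2)+|p|^2\bigr)\,dV .
\]
By \eqref{eq:star} and Lemma \ref{lem:mixed}, four times the real part of this equation is \eqref{eq:identity}.
\end{proof}

\section{Vanishing of closed anti-self-dual forms}

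\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $\alpha$ be a closed real anti-self-dual two-form on $M$, with $u$ and $U$ as above. Let $t>0$ be a regular value of $u|_U$. Then $M_t=\{u\ge t\}$ is a compact subset of $U$ with smooth, possibly empty, boundary. The outward normal derivative of $u$ along $\partial M_t$ is $-|du|$. Write
\[
 du-u\theta=du-(u-t)\theta-t\theta ,
\]
and note that the middle term vanishes on $\partial M_t$. Proposition \ref{prop:identity} and the divergence theorem give
\[
 \int_{M_t}u\,\bigl(2\Kmix+4|p|^2\bigr)\,dV
 =-\int_{\partial M_t}|du|-t\int_{M_t}\Div\theta\,dV
 \le t\int_M|\Div\theta|\,dV .
\]
By Sard's theorem we may let $t$ decrease to $0$ through regular values. The integrand on the left is nonnegative and the sets $M_t$ exhaust $U$, so
\begin{equation}\label{eq:zero}
 \int_U u\,\bigl(2\Kmix+4|p|^2\bigr)\,dV=0 .
\end{equation}
Since $u>0$ and $\Kmix>0$ on the open set $U$, this set is empty. Thus $\alpha=0$.
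\end{proof}

By the deduction in \S\ref{intro}, Theorem \ref{thm:main} is now proved as well.

\medskip

We close by noting that both theorems remain true if $K^b\ge0$ everywhere and $K^b>0$ on all planes at one point. In this case \eqref{eq:zero} still holds, and it forces $\Kmix=0$ and $p=0$ on $U$. Then $d\log u=\theta$ on $U$ by \eqref{eq:closed}. As $\theta$ is bounded, $u$ cannot reach zero along a path of finite length starting in $U$. So if $U$ were nonempty it would be all of $M$, and $\Kmix=0$ would contradict the positivity at one point. The deduction in \S\ref{intro} is unchanged, because the theorems of Bochner and Yang only require the Ricci and scalar curvature, respectively, to be nonnegative and somewhere positive.

\end{document}
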